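\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{corintro}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\wind}{\operatorname{wind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{O-minimal solutions of oscillating differential equations}
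\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a planar differential equation, definable in an o-minimal expansion of
the real field, has a center or a repelling focus at infinity. We show that the
structure remains o-minimal when the solution around which all others spiral is
adjoined. No assumption is made on the structure. In particular, amplitudes of
convergent oscillatory integrals are o-minimal, and so are, under a standard
condition, amplitude and phase of oscillating solutions of second-order linear
equations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Aschenbrenner, van den Dries, and van der Hoeven~\cite{ADH1} proved that a
maximal Hardy field satisfies the same first-order sentences as the differential
field of transseries. This settles which algebraic differential equations have
solutions in a Hardy field. Membership in a Hardy field, however, gives little
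control over what happens when a solution is composed with other functions, or
when parameters vary. O-minimality does give such control. The germs
at~$+\infty$ of the unary functions definable in an o-minimal expansion of the
real field form a Hardy field closed under composition, and finiteness holds
there uniformly in parameters. So one would like to know which non-oscillating
solutions can be adjoined to an \emph{arbitrary} o-minimal structure.

\medskip\noindent
For a single real equation $y'=v(t,y)$ all of them can, by Speissegger's theorem
on the Pfaffian closure~\cite{Sp}. Its proof rests on Rolle's theorem, in the
form given to it by Khovanskii~\cite{Kh}, and this tool is lost as soon as some
solutions oscillate. Consider
$$y''+y\ =\ 1/t .$$
Exactly one solution is non-oscillating, namely
$\int_0^\infty (t+s)^{-1}\sin s\,ds$, and the others differ from it by
$c\cos(t+d)$. Its tameness depends on the choice of a single point among all
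initial conditions, so the equation alone does not account for it. Such
equations amount to first-order equations over the complexification of a Hardy
field, which are a separate and necessary step in the proof
in~\cite[Section~11]{ADH1}. We prove an o-minimal counterpart of that step for
the case where the solution is unique.

\medskip\noindent
Throughout, $\cR$ is an o-minimal expansion of the ordered field of real
numbers, and \emph{definable} means definable in $\cR$ with parameters. A
function on an interval $(a,+\infty)$ is \emph{o-minimal over $\cR$} if its
restriction to some $(b,+\infty)$ is definable in an o-minimal expansion
of~$\cR$. We identify $\R^2$ with $\C$, and $\lambda\in\C$ with multiplication
by~$\lambda$. We write $v_y$ for the real differential of $v(t,y)$ with respect
to $y$.

\begin{theoremA}
Let $v\colon(a,+\infty)\times\C\to\C$ be definable and of class $C^1$, and let
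$\lambda\in\C\setminus\R$. Assume:
\begin{enumerate}
\item[\textup{(V1)}] $\sup_y\|v_y(t,y)-\lambda\|\to0$ as $t\to+\infty$;
\item[\textup{(V2)}] there is an integrable function $\eta\ge0$ with
$\langle v_y(t,y)u,u\rangle\ge-\eta(t)|u|^2$ for all $t$, $y$, $u$.
\end{enumerate}
If $\gamma'=v(t,\gamma)$ and $\gamma(t)\to0$ as $t\to+\infty$, then $\gamma$ is
o-minimal over $\cR$.
\end{theoremA}

\noindent
The map $v$ need not be linear or holomorphic in $y$, and $\cR$ need not be
polynomially bounded or have analytic cell decomposition. By (V2) at most one
solution tends to $0$, and by (V1) every other solution winds around it
infinitely often. If $\Re\lambda>0$, then (V2) follows from (V1) for large $t$.
The examples $y'=(-1+i)y$ and $y'=iy$ show that (V2) cannot be omitted, and that
it is not enough for $\gamma$ to be bounded.

\subsection*{Consequences of the main result}
For a repelling focus a local hypothesis suffices:

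\begin{corintro}\label{cor:focus}
Let $B$ be an open disk around $0$ and let $v\colon(a,+\infty)\times B\to\R^2$
be definable and $C^1$. Suppose $v_y(t,y)\to A$ as $(t,y)\to(+\infty,0)$, where
the eigenvalues of $A$ are non-real with positive real part. Then any solution
of $y'=v(t,y)$ tending to $0$ is o-minimal over $\cR$.
\end{corintro}

\noindent
In \cite[Section~5]{ADH1}, linear differential operators are inverted by twisted
integration. When this integration starts at infinity, it preserves
o-minimality:

\begin{corintro}\label{cor:integral}
Let $f,\Phi\colon[a,+\infty)\to\C$ be definable and continuous, and suppose the
improper integral $\int_a^\infty fe^{-\Phi}$ converges. Then
$$x\ \mapsto\ e^{\Phi(x)}\int_x^\infty f(s)e^{-\Phi(s)}\,ds$$
is o-minimal over $\cR$.
\end{corintro}

\noindent
Next we turn to $y''+fy=0$. Confirming a conjecture of Boshernitzan~\cite{Bo},
it is shown in~\cite{ADH2} that if $f$ lies in a Hardy field $H$, then
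oscillating solutions have an amplitude and a phase in a Hardy field extension
of $H$. With $h^\dagger:=h'/h$, we have the following o-minimal version.

\begin{corintro}\label{cor:phase}
Let $f$ be a definable real function such that eventually
\begin{equation}\tag{$\ast$}\label{eq:osc}
4f\ \ge\ 2(h^{\dagger\dagger})'-(h^{\dagger\dagger})^2+(h^\dagger)^2
\end{equation}
for some definable $h$ with $h\to+\infty$. Then some o-minimal expansion of
$\cR$ defines functions $g>0$ and $\phi\to+\infty$ such that, near $+\infty$,
the solutions of $y''+fy=0$ are the functions $cg\cos(\phi+d)$ with $c,d\in\R$.
For each solution $y\ne0$, this expansion defines functions whose values at all
large $n\in\N$ are, respectively, the $n$th zero of $y$, the $n$th critical
point of $y$, and the absolute value of $y$ at that point.
\end{corintro}

\noindent
Condition \eqref{eq:osc} is taken from \cite[Theorem~B(b)]{ADH2}. It holds if
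$\lim x^2f(x)>1/4$. If the Hardy field $H$ of $\cR$ is $\omega$-free in the
sense of~\cite{ADH}, then it holds whenever the equation has an oscillating
solution. In the introduction to~\cite{ADH2} it is left open whether the three
sequences above can be interpolated by germs in Hardy field extensions of the
given $H$. Corollary~\ref{cor:phase} gives a positive answer when $H$ comes from
an o-minimal structure and \eqref{eq:osc} holds.

Since $\cR$ is arbitrary, these results can be iterated:

\begin{corintro}\label{cor:closure}
There is an o-minimal expansion $\cR^*$ of $\cR$ such that, for all data
definable in $\cR^*$, the functions in Theorem~A and
Corollaries~\ref{cor:focus}--\ref{cor:phase} are definable in $\cR^*$ near
$+\infty$. In particular, their germs lie in one Hardy field that is closed
under composition and contains the Hardy field of $\cR$.
\end{corintro}

\subsection*{Synopsis of the proof}
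By the theorem of the complement, Theorem~A reduces to a finiteness statement.
Let $\Gamma\subseteq\R^3$ be the graph of $\gamma$, with $a$ taken large enough.

\begin{theoremB}
For each $m$ and each definable family $(X_p)$ of subsets of $\R^{3m+n}$ there
is a bound, independent of $p$, on the number of connected components of
$X_p\cap(\Gamma^m\times\R^n)$.
\end{theoremB}

\subsubsection*{Winding numbers in place of Rolle's theorem}
We use induction on $m$. To remove one copy of $\Gamma$ we count the zeros of
$F=y-\gamma(t)$ on surfaces cut out by the other copies. All these zeros can be
given index $+1$, so we need to bound the winding of $F$ along a family of
curves. On time intervals of bounded length this is easy.

\subsubsection*{False axes}
The danger on long intervals is that a member of the family follows some other
solution of the equation, extremely close to $\gamma$, so that $F$ rotates. It
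would act as a false axis. The parameters may differ from one such interval to
the next, so this cannot be excluded by looking at a single germ at $+\infty$.

\subsubsection*{Descent}
We show in Proposition~\ref{prop:core} that false axes do not exist. Keeping $t$
fixed, we move the parameters so that the failure to satisfy the differential
equation does not increase. Because $\lambda$ is not real, this hardly
changes~$F$. The motion ends on one of boundedly many curves. One of these
curves must then imitate two false axes, the later one much closer to $\gamma$
than the earlier one, and this contradicts (V2).

\subsection*{Previous work}
Induction on the number of leaves is Khovanskii's method~\cite{Kh}. The passage
from finiteness to o-minimality is due to Wilkie~\cite{Wi}, and we use it in the
form given by Karpinski and Macintyre~\cite{KM}. Pencils of trajectories
twisting around an axis were introduced by Cano, Moussu, and Sanz~\cite{CMS}.
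For \emph{analytic} equations, o-minimality of such trajectories over
$\R_{\mathrm{an}}$ is known from work of Rolin, Sanz, and Sch\"afke~\cite{RSS}
and of Le Gal, Sanz, and Speissegger~\cite{LSS}; see also~\cite{DS}. Those
proofs depend on summability of formal solutions, which is not available over a
general $\cR$. Le Gal, Matusinski, and Sanz~\cite{LMS} study the alternative
between twisting and generating a Hardy field for definable planar equations.
Bounds on rotation in bounded time, like our Lemma~\ref{lem:short}, are the
subject of~\cite{CY}. Lemma~\ref{lem:descent} is in the spirit of Canny's
roadmaps~\cite{Ca}, and Step~3 of Proposition~\ref{prop:core} adapts P\'olya's
factorization of linear differential operators~\cite{Po}.

\subsection*{What is not proved}
Theorem~A adjoins two real unknowns at a time. It is therefore not a full
o-minimal version of the main theorem of~\cite{ADH1}, which treats all orders;
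see the question at the end. Nor does it decide whether a maximal Hardy field
can be closed under composition.

\subsection*{Notations and conventions}
We use standard facts on o-minimal structures from \cite{vdD,DM}: $C^k$ cell
decomposition, definable choice, dimension theory, and the fact that a closed
definable set is the zero set of a definable $C^k$ function. Manifolds are
embedded, and components are connected components.

A \emph{narrow cone} is a set
$\{\rho e^{i\theta}:\rho\ge0,\ |\theta-\theta_0|\le\pi/16\}$. Finitely many of
them cover $\C$. For a continuous function $F$ from an interval to
$\C\setminus\{0\}$, with continuous argument $\theta$, we set
$\wind F:=\sup\theta-\inf\theta$. If the interval is split into finitely many
subintervals, then $\wind F$ is at most the sum of the windings on the parts.

\section{Errors and Residuals}\label{sec:ode}

\noindent
\emph{In Sections~\ref{sec:ode}--\ref{sec:omin} we fix $v$, $\lambda$, $\eta$,
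$\gamma$ as in Theorem~A.} Conjugating and rescaling $t$, we arrange
$\Im\lambda=1$. By (V1) and (V2) we have $\Re\lambda\ge0$. We increase $a$ so
that $\|v_y-\lambda\|\le1/2$ on $I\times\C$, where $I:=(a,+\infty)$, and we let
$\Gamma\subseteq I\times\C$ be the graph of $\gamma$.

The \emph{error} and the \emph{residual} of a $C^1$ function $y$ on a
subinterval of $I$ are
$$F\ :=\ y-\gamma,\qquad r\ :=\ y'-v(t,y).$$
Then $F'=BF+r$, where $B(t):=\int_0^1v_y\big(t,\gamma(t)+sF(t)\big)\,ds$. With
$U(t,s)$ the propagator of $u'=Bu$, this gives
\begin{equation}\label{eq:duhamel}
F(t)\ =\ U(t,s)F(s)+\int_s^tU(t,\sigma)r(\sigma)\,d\sigma .
\end{equation}
By (V1), for each $\ell>0$ we have, uniformly in $y$ and in $|t-s|\le\ell$,
\begin{equation}\label{eq:U}
U(t,s)-e^{\lambda(t-s)}\ \to\ 0\qquad\text{as }s\to+\infty .
\end{equation}

\begin{lemma}\label{lem:sector}
If $G$ is a $C^1$ path in $\C\setminus\{0\}$ and $G'$ stays in a closed sector
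of opening less than $\pi$, then $\wind G\le2\pi$.
\end{lemma}
\begin{proof}
After a rotation we have $|\Im G'|\le C\Re G'$ for some $C>0$. So the image
of~$G$ meets the imaginary axis in at most one point, and thus misses a ray.
\end{proof}

\begin{lemma}\label{lem:short}
There is a constant $C_0$ with the following property. If $y$ is $C^1$ on a
subinterval of $I$ of length at most $1$, its error has no zero, and its
residual stays in a narrow cone, then $\wind F\le C_0$.
\end{lemma}
\begin{proof}
Take $h>0$, independent of $y$, such that $\|U(s,t)-1\|\le1/2$ for $|t-s|\le h$.
Such a map turns each vector by at most $\pi/6$. On an interval of length $h$
containing~$s$, the path $G(t):=U(s,t)F(t)$ has derivative $U(s,t)r(t)$, which
stays in a sector of opening $\pi/8+\pi/3$. By Lemma~\ref{lem:sector} we get
$\wind F\le2\pi+\pi/3$ on this interval.
\end{proof}

\noindent
For each $t\in I$ the map $v(t,\cdot)$ is a $C^1$ diffeomorphism of $\C$ with
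$2$-Lipschitz inverse $\psi(t,\cdot)$, and $\psi$ is definable and $C^1$. We
call $q:=\psi(t,y')-y$ the \emph{correction} of $y$. Thus $|q|\le2|r|$. The next
lemma is our main use of (V2).

\begin{lemma}\label{lem:backward}
There is a constant $C_1$ with the following property. If $y$ is $C^2$ on
$[s,s']\subseteq I$ and $\Re q$, $\Im q$ are monotone, then
$$|F(s)|\ \le\ C_1\big(|F(s')|+|r(s)|+|r(s')|\big).$$
\end{lemma}
\begin{proof}
Put $G:=F+q$. Since $y'=v(t,y+q)$, we have $G'=q'+v(t,y+q)-v(t,\gamma)$. So (V2)
gives $\langle G',G\rangle\ge-\eta|G|^2-|q'||G|$. By Gronwall's inequality,
$$|G(s)|\ \le\ e^{\int_I\eta}\Big(|G(s')|+\int_s^{s'}|q'|\Big).$$
By monotonicity the last integral is at most $2|q(s)|+2|q(s')|$. Now use
$|q|\le2|r|$.
\end{proof}

\section{Basic Sets}\label{sec:basic}

\noindent
\emph{In this section $m\in\N$ is fixed.} For $n\ge3m$ we put
$$\Omega\ :=\ (I\times\C)^m\times\R^{n-3m},\qquad
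L\ :=\ \Gamma^m\times\R^{n-3m}.$$
We do not show $n$ in the notation; it grows when parameters are added. Let
$\cD$ be the common kernel of the forms $dy_l-v(t_l,y_l)\,dt_l$ on $\Omega$,
for $l=1,\dots,m$. The set $L$ is closed in $\Omega$. As the flow of a $C^1$
vector field is $C^1$, the set $L$ is locally a fiber of a $C^1$ submersion
whose differential has kernel $\cD$.

A \emph{basic set} (of level $m$) is a set $Z=X\cap L$ with $X\subseteq\Omega$
definable. A map on $Z$ is called \emph{definable} if it is the restriction of a
definable map. Under such a map, preimages of definable sets are basic. We shall
prove the following by induction on $m$; it is a restatement of Theorem~B.

\begin{enumerate}
\item[(T$_m$)] \emph{For each basic set $Z$ of level $m$ and each definable
$p\colon Z\to\R^d$ there is a bound on the number of components of the fibers of
$p$.}
\end{enumerate}
Note that (T$_0$) holds because $\cR$ is o-minimal. We do not assume (T$_m$) in
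this section.

\subsection*{Charts}
Let $k\ge2$. A \emph{chart} of class $k$ is a basic set $Z=S\cap L$, given
together with $S$, where $S\subseteq\Omega$ is a definable $C^{k+1}$ manifold on
which the functions $v(t_l,y_l)$ are $C^k$, and $\cD_S:=TS\cap\cD$ has constant
rank.

\begin{lemma}\label{lem:chart}
Such a chart $Z$ is a closed $C^k$ submanifold of $S$, with tangent spaces given
by $\cD_S$.
\end{lemma}
\begin{proof}
The local submersions above have constant rank on $S$. So $Z$ is a $C^1$
submanifold of $S$ whose tangent spaces are given by $\cD_S$. Since $\cD_S$ is a
$C^k$ distribution, $Z$ is of class $C^k$.
\end{proof}

\noindent
A definable map on this chart is said to be $C^j$ if it is the restriction of a
definable $C^j$ map on $S$. Definable $C^k$ functions on $S$ whose differentials
restrict everywhere to a basis of the dual of $\cD_S$ are called
\emph{coordinates} on $Z$. The corresponding partial derivatives commute on $Z$,
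and they take definable functions to definable functions.

We often partition a definable set $X$ into finitely many manifolds $S$ as
above, and thereby $X\cap L$ into charts. We may then require that given
definable maps are $C^k$ on each $S$ and have constant rank on $\cD_S$. We may
also require that given definable conditions on points, tangent spaces, and
derivatives of these maps have a constant truth value on each $S$. Indeed, cell
decomposition achieves all this outside a subset of $X$ of smaller dimension, to
which we apply induction. We refer to this procedure as \emph{partitioning}.

\subsection*{Descent}
The next lemma joins the points of a basic set to a much smaller set, while
keeping control of a given map $\beta$.

\begin{lemma}\label{lem:descent}
Let $Z\subseteq\R^n$ be basic, and let $p\colon Z\to\R^d$ and
$\beta\colon Z\to\R^e$ be definable. Then there is a basic set
$Z^*\subseteq Z\times\R^\nu$, for some $\nu$, such that:
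\begin{enumerate}
\item[\textup{(i)}] the map $(z,\delta)\mapsto\big(p(z),\delta\big)$ on $Z^*$
has countable fibers;
\item[\textup{(ii)}] for each finite $\Sigma\subseteq Z$ there is
$\delta\in\R^\nu$ such that every $z\in\Sigma$ is joined, within its $p$-fiber,
to a point $z^*$ with $(z^*,\delta)\in Z^*$ by a chain of at most $n$ paths of
class $C^1$. Along each of these paths $|\beta|$ is non-increasing and every
$\beta_j$ is monotone.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z=X\cap L$ with $p$ and $\beta$ defined on $X$, and let $\mu\le n$ bound
the dimensions of the fibers of $p$ on $X$. We use induction on $\mu$ and obtain
chains of at most $\mu$ paths. If $\mu=0$, take $Z^*=Z$.

Let $\mu>0$. We may treat the pieces of a finite partition of $X$ separately,
each with its own parameters $\delta$. So by partitioning we arrange that
$Z=S\cap L$ is a chart on which $p$ and $\beta$ are $C^2$, and that one of the
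following holds:
\begin{enumerate}
\item[(a)] $dp$ is injective on $\cD_S$;
\item[(b)] there is a definable $C^1$ vector field $\xi$ on $S$, with values in
$\cD_S\cap\ker dp$, such that $\xi x_j$ is identically $1$ or $-1$ for some
coordinate function $x_j$ of $\R^n$, each $\xi\beta_l$ has constant sign, and
$\xi|\beta|^2\le0$.
\end{enumerate}
(To get the last inequality, replace $\xi$ by $-\xi$ if necessary.) In case (a)
take $Z^*=Z$.

In case (b), take a definable continuous $\varphi\colon S\to\R$ with compact
sublevel sets. Let $S'$ be the set of $x\in S$ that lie in the closure of
$$\big\{x'\in S:\ p(x')=p(x),\ \varphi(x')<\varphi(x)\big\}.$$
Each fiber of $(p,\varphi)$ on $S'$ lies in the frontier of a definable set of
dimension at most~$\mu$, so it has dimension less than $\mu$. The inductive
hypothesis for $S'\cap L$, $(p,\varphi)$, and $\beta$ gives a set $Z'^*$. Put
$$Z^*\ :=\ \big\{(z,\varphi(z),\delta):\ (z,\delta)\in Z'^*\big\}.$$
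Then (i) holds. Given $\Sigma$, take $\delta_0$ with $\varphi<\delta_0$ on
$\Sigma$. The forward trajectory of $\xi$ from $z\in\Sigma$ stays in $Z$ and in
a fiber of $p$. It leaves the compact set $\{\varphi\le\delta_0\}$, because
$x_j$ changes at unit speed. The first point on it where $\varphi=\delta_0$
lies in $S'$. Applying (ii) for $Z'^*$ to these finitely many points gives (ii)
for $Z^*$.
\end{proof}

\section{Families of Arcs}\label{sec:arcs}

\noindent
\emph{In this section $m$ is fixed and \textup{(T$_m$)} holds.}

\begin{definition}
A \emph{family of arcs} is a tuple $(Z,t,p,y)$, where $Z$ is a chart,
$t\colon Z\to I$ and the components of $p\colon Z\to\R^d$ are coordinates on
$Z$, and $y\colon Z\to\C$ is definable and $C^2$. An \emph{arc} of this family
is a continuous map $c\colon J\to Z$ on an interval $J$ such that $t\circ c$ is
the identity and $p\circ c$ is constant.
\end{definition}

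\noindent
We denote the partial derivatives with respect to $t,p_1,\dots,p_d$ by
$D,\partial_1,\dots,\partial_d$. On~$Z$ we put
$$F\ :=\ y-\gamma(t),\qquad r\ :=\ Dy-v(t,y).$$
The function $r$ is definable, but in general $F$ is not. Along an arc $c$ we
write $f$ for $f\circ c$. Then $D$ becomes $d/dt$, and $F$ and $r$ become the
error and the residual of $y$.

Each component of a fiber of $p$ is the image of an arc. So (T$_m$) yields:

\begin{lemma}\label{lem:split}
For each basic $Z'\subseteq Z$ there is an $N$ such that for every arc $c$, the
set $c^{-1}(Z')$ is a union of at most $N$ intervals and points.
\end{lemma}

\noindent
Families of arcs arise from partitioning. Suppose $p$ and $(t,p)$ have constant
rank on a chart, and the fibers of $p$ are curves on which $dt\ne0$. We may
assume, after further partitioning, that $t$ and some of the $p_j$ are
coordinates. Dropping the other $p_j$ does not change the components of the
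fibers. In particular, at the cost of splitting all arcs into boundedly many
pieces, we may assume that a family of arcs, and any given definable functions
on it, are of class $C^k$ with $k$ as large as we like.

\subsection*{Windows}
A \emph{window} is an arc $c\colon J\to Z$, with $J$ compact, together with a
finite set of \emph{marks} in $J$ at mutual distances at least $1$. A sequence
of windows $c_j\colon J_j\to Z$ is \emph{long} if both $\min J_j$ and the number
of marks tend to $+\infty$. To \emph{shrink} a long sequence is to pass to a
subsequence and to subintervals, keeping the marks they contain, so that the
sequence is still long. Limits and the symbols $o$ and $O$ refer to
$j\to\infty$, and are uniform on $J_j$.

\begin{lemma}\label{lem:shrink}
A long sequence can be shrunk so as to achieve any one of the following.
\begin{enumerate}
\item[\textup{(i)}] It lies in one piece of a given finite partition of $Z$ into
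basic sets.
\item[\textup{(ii)}] A given definable real function $f$ converges to a constant
in $[-\infty,+\infty]$.
\item[\textup{(iii)}] $Df\to0$, for a given definable $C^1$ function $f$ with
$f=O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) follows from Lemma~\ref{lem:split}. For (ii), apply (i) to finer and
finer partitions of the range of $f/(1+|f|)$ into intervals, and diagonalize.
For (iii), apply (ii) to the real and imaginary parts of $Df$. Their limits are
$0$, since $f$ is bounded and the lengths of the $J_j$ tend to infinity.
\end{proof}

\subsection*{There are no false axes}
The next proposition is the main step in the paper.

\begin{prop}\label{prop:core}
No family of arcs has a long sequence of windows on which $F\ne0$ and
$r/F\to0$.
\end{prop}
\begin{proof}
Suppose we have such a sequence. Then $F'/F\to\lambda$, so $|F|$ changes by a
bounded factor over bounded distances. Let $Z\subseteq\R^n$. By partitioning and
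shrinking we arrange that the chart $Z$, the functions $t$, $p$, $y$, $v(t,y)$,
and the entries of $v_y(t,y)$ are of class $C^{10n}$. This covers all
derivatives taken below.

\medskip\noindent
\emph{Step 1: $F\to0$.} Shrink so that $\Re y$ has constant sign on the windows.
Since $\Im(F'/F)\to1$, for large $j$ every subinterval of length $7$ contains a
point where $F$ is real and $F\cdot\Re y\le0$. At such a point
$|F|\le|\Re y-F|\le|\gamma|$. Now use $\gamma\to0$.

\medskip\noindent
\emph{Step 2: after shrinking, $\beta=o(|F|)$, where
$\beta:=(r,Dr,\dots,D^{2d}r)$.} Let $f$ be a definable real $C^2$ function with
$f=o(|F|)$. Shrink so that $D^2f$ has constant sign. Then
$$|Df(s)|\ \le\ |f(s+1)-f(s)|+|f(s)-f(s-1)|\ =\ o\big(|F(s)|\big)$$
at distance at least $1$ from the ends. Apply this repeatedly, starting with
$\Re r$ and $\Im r$.

\medskip\noindent
\emph{Step 3: after shrinking, there is a constant $C$ such that the windows lie
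in the basic set}
$$Z_1\ :=\ \big\{z\in Z:\ |dy(\xi)|\le C|d\beta(\xi)|
\text{ for all $\xi\in T_zZ$ with }dt(\xi)=0\big\}.$$
Let $w_1,\dots,w_{2d}$ be the real and imaginary parts of
$\partial_1y,\dots,\partial_dy$. We construct real differential operators
$P_0,\dots,P_{2d}$ in $D$ such that $P_l$ annihilates $w_1,\dots,w_l$ along the
windows. Put $P_0:=1$. Given $P_{l-1}$, let $w:=P_{l-1}w_l$, and shrink so that
$w$ vanishes either at all points or at no point of the windows. In the first
case put $P_l:=P_{l-1}$. In the second case put, on the open set where $w\ne0$,
$$P_l\ :=\ (b_1D-b_0)P_{l-1},\qquad
(b_0,b_1)\ :=\ \frac{(Dw,\,w)}{\sqrt{(Dw)^2+w^2}}.$$
The functions $b_0$, $b_1$ are definable and bounded. By Lemma~\ref{lem:shrink}
we arrange that they all converge, and that their $D$-derivatives of orders
$1,\dots,2d$ tend to $0$. Then the coefficients of $P:=P_{2d}$ converge to those
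of a polynomial $P_\infty$ that is a product of nonzero real polynomials of
degree at most $1$. As $\lambda\notin\R$, we have $P_\infty(\lambda)\ne0$.

Let $\partial=\sum u_l\partial_l$ with $u\in\R^d$. The estimates that follow are
uniform in $u$. We have $P(\partial y)=0$ along the windows. Differentiating the
definition of $r$ gives
$$D\,\partial y\ =\ (\lambda+E)\,\partial y+\partial r,\qquad
E:=v_y(t,y)-\lambda .$$
The entries of $E$ are definable and tend to $0$. By
Lemma~\ref{lem:shrink}(iii) we arrange that the same holds for their
$D$-derivatives up to order $2d$. Since $D$ and $\partial$ commute, induction on
$l\le2d$ gives
$$D^l\partial y\ =\ \lambda^l\,\partial y+o\big(|\partial y|\big)
+O\big(|\partial\beta|\big).$$
Hence
$$0\ =\ P(\partial y)\ =\ P_\infty(\lambda)\,\partial y
+o\big(|\partial y|\big)+O\big(|\partial\beta|\big),$$
and so $\partial y=O(|\partial\beta|)$, as claimed.

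\medskip\noindent
\emph{Step 4: descent at fixed time.} Apply Lemma~\ref{lem:descent} to $Z_1$ and
$\beta$, with $t$ in the role of $p$. We get a basic set $Z^*$, with fibers
$Z^*_\delta\subseteq Z_1$. Suppose $z$ is joined to $z^*$ as in that lemma. The
paths lie in $Z_1$, and $t$ is constant on them. So the variation of $y$ along
them is at most $C$ times that of $\beta$. The latter is at most a constant
multiple of $|\beta(z)|$, because $|\beta|$ does not increase and each real
component of $\beta$ is monotone on each path. By Step~2, for $z$ in the $j$th
window,
\begin{equation}\label{eq:track}
t(z^*)=t(z),\qquad F(z^*)\ =\ F(z)+o\big(|F(z)|\big),
\end{equation}
uniformly in $\delta$ and $z^*$.

Partition $Z^*$ into charts on which $\delta$ and $(t,\delta)$ have constant
rank. The fibers of $(t,\delta)$ are countable. So on each chart the fibers of
$\delta$ are either discrete or curves on which $dt\ne0$, and we may assume that
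the charts of the second kind are families of arcs. By (T$_m$) and
Lemma~\ref{lem:split} there is an $N\ge1$, independent of $\delta$, such that
$Z^*_\delta$ is a union of at most $N$ \emph{pieces}, each of which is a point
or an arc with the following properties: $y$ is $C^2$ along the arc, its
residual $r^*$ stays in a narrow cone, and $|r^*|$ and the real and imaginary
parts of its correction are monotone. We write $F^*$ for the error along such an
arc.

\medskip\noindent
\emph{Step 5: a piece that follows a window has small residual.} In each $J_j$
choose $N+1$ equally spaced points spanning an interval of length $1$. We call
them \emph{test times}. Let $\kappa_j$ be the value of $|F|$ at the first one.
Then $\kappa_j\to0$ by Step~1.

Suppose that for two test times $s<s'$, the points $c_j(s)$ and $c_j(s')$ are
joined to the same piece of $Z^*_\delta$. This piece is then an arc. We claim
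that for some $\tau\in\{s,s'\}$,
\begin{equation}\label{eq:tau}
r^*(\tau)=o(\kappa_j),\qquad
\kappa_j/2\ \le\ |F^*(\tau)|\ \le\ C_2\kappa_j ,
\end{equation}
for large $j$, where $C_2$ and the $o$-term do not depend on $\delta$ or on the
piece.

The bounds on $F^*$ follow from \eqref{eq:track}, $F'/F\to\lambda$, and
$\Re\lambda\ge0$. The same facts give
$$F^*(s')\ =\ e^{\lambda(s'-s)}F^*(s)+o(\kappa_j).$$
Let $U^*$ be the propagator for the piece. By \eqref{eq:duhamel} and
\eqref{eq:U} we get
$$\int_s^{s'}U^*(s',\sigma)\,r^*(\sigma)\,d\sigma\ =\ o(\kappa_j).$$
For large $j$ the integrand has modulus at least $|r^*(\sigma)|/2$. It stays in
a sector of opening $1+\pi/8+o(1)<2$, since $\Im\lambda=1$ and $s'-s\le1$.
Therefore $\int_s^{s'}|r^*|=o(\kappa_j)$. Since $s'-s\ge1/N$ and $|r^*|$ is
monotone, the claim follows.

\medskip\noindent
\emph{Step 6: the contradiction.} Let $0<\theta<1$. Choose $N+1$ windows so far
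out that \eqref{eq:tau} holds for them, with $|r^*(\tau)|\le\theta\kappa_j$.
Choose them so that each comes later in time than the previous one, and its
$\kappa_j$ is at most $\theta$ times the previous one.

Apply Lemma~\ref{lem:descent}(ii) to the $(N+1)^2$ points of these windows at
their test times. This gives a single $\delta$ for all of them. In each window
two test times lead to the same piece of $Z^*_\delta$; assign this piece to the
window. Two of the windows are assigned the same piece. Let $\tau<\tau'$ be the
times given by \eqref{eq:tau} for these two windows, and let $\kappa$ be the
value of $\kappa_j$ for the earlier one. Lemma~\ref{lem:backward}, applied along
the common piece, gives
$$\kappa/2\ \le\ |F^*(\tau)|\ \le\
C_1\big(|F^*(\tau')|+|r^*(\tau)|+|r^*(\tau')|\big)\ \le\
C_1(C_2+2)\,\theta\kappa .$$
This is false for small $\theta$.
\end{proof}

\begin{cor}\label{cor:near}
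For each family of arcs there is a constant $\ell>0$ such that every arc on an
interval of length $\ell$ in $(\ell,+\infty)$ has a point where
$|F|\le\ell|r|$.
\end{cor}
\begin{proof}
Otherwise, counterexamples for $\ell=1,2,\dots$, with marks at the integers,
contradict Proposition~\ref{prop:core}.
\end{proof}

\subsection*{Bounding the winding}
Corollary~\ref{cor:near} lets us read off the direction of $F$ from that of~$r$.

\begin{prop}\label{prop:wind}
For each family of arcs there is a bound on $\wind F$, valid for all arcs along
which $F$ has no zero.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:split} and the remarks after it, we may assume that $y$ and
$r$ are $C^3$. We may also restrict attention to arcs along which either $r=0$,
or $r\ne0$ and $r$ stays in a narrow cone. Arcs of the first kind on which
$F\ne0$ have bounded length by Corollary~\ref{cor:near}, so
Lemma~\ref{lem:short} applies to them.

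On an arc of the second kind call $s$ \emph{bad} if $F(s)/r(s)$ lies on the
negative imaginary half-axis. On an interval without bad points we have
$\wind F\le2\pi+\pi/8$. So by Lemma~\ref{lem:short} it is enough to show that
the bad points of an arc can be covered by boundedly many intervals of
length~$1$.

Suppose not. Then there is a long sequence of windows whose marks are all bad.
Put $\mu:=Dr/r$, and shrink so that $\Re\mu$ and $\Im\mu$ converge in
$[-\infty,+\infty]$. Since $\Im\mu$ is the derivative of the argument of $r$,
and $r$ stays in a narrow cone, we have $\Im\mu\to0$. Let $\mu_\infty$ be the
limit of $\Re\mu$. Let $s=s_j$ be a middle mark of the $j$th window; its
distance to the ends of the window tends to infinity. We show that $s$ is not
bad for large $j$.

\medskip\noindent
\emph{Case 1: $\mu_\infty\in\R$.} Consider the family of arcs obtained on
replacing $y$ by
$$\tilde y\ :=\ y-\frac{r}{\mu_\infty-\lambda}.$$
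Its error is $\tilde F=F-r/(\mu_\infty-\lambda)$. By (V1) its residual is
$$\tilde r\ =\ r+v(t,y)-v(t,\tilde y)-\frac{\mu r}{\mu_\infty-\lambda}\ =\
\frac{\mu_\infty-\mu}{\mu_\infty-\lambda}\,r+o\big(|r|\big)\ =\
o\big(|r|\big).$$
Moreover, $|r|$ changes by a bounded factor over bounded distances. So
Corollary~\ref{cor:near} gives a point at bounded distance from $s$ where
$\tilde F=o(|r(s)|)$. Then $\tilde F(s)=o(|r(s)|)$ by \eqref{eq:duhamel}. Hence
$F(s)/r(s)\to1/(\mu_\infty-\lambda)$, and this limit has positive imaginary
part.

\medskip\noindent
\emph{Case 2: $\mu_\infty=-\infty$.} Corollary~\ref{cor:near} gives
$s'\in[s+1,s+1+\ell]$ with $|F(s')|\le\ell|r(s')|$. Put $M:=\int_s^{s'}|r|$.
Since $\Re\mu\to-\infty$, we have $|r(s')|=o(M)$, and $\int_{s+h}^{s'}|r|=o(M)$
for each fixed $h\in(0,1)$. Also, the argument of $r$ varies by $o(1)$ on
$[s,s']$. Now \eqref{eq:duhamel} and \eqref{eq:U} give
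$$F(s)\ =\ U(s,s')F(s')-\int_s^{s'}U(s,\sigma)r(\sigma)\,d\sigma\ =\
-M\,\frac{r(s)}{|r(s)|}+o(M).$$
So the argument of $F(s)/r(s)$ tends to $\pi$ modulo $2\pi$.

\medskip\noindent
\emph{Case 3: $\mu_\infty=+\infty$.} The same computation with
$s'\in[s-1-\ell,s-1]$ shows that the argument of $F(s)/r(s)$ tends to $0$.
\end{proof}

\section{Counting Zeros}\label{sec:count}

\noindent
We can now carry out the induction on $m$.

\begin{lemma}\label{lem:zeros}
Assume \textup{(T$_m$)}. Let $Z=S\cap L$ be a chart of level $m$, and let
$p\colon Z\to\R^d$, $t\colon Z\to I$, $y\colon Z\to\C$ be definable and $C^2$.
Suppose $p$ has constant rank on $\cD_S$, and
$$\omega\ :=\ dy-v(t,y)\,dt$$
is injective on $\cD_S\cap\ker dp$. Then there is a bound on the number of zeros
of $F:=y-\gamma(t)$ in the fibers of $p$.
\end{lemma}
\begin{proof}
The fibers have dimension at most $2$. If they are discrete, use (T$_m$).

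Suppose they are curves. For $u=1$ and for $u=i$, replace $S$ by $S\times\R$ and
$y$ by $y+\sigma u$, where $\sigma$ is the new coordinate. Then restrict to the
definable open set on which the new form $\omega$ is injective on the tangent
planes of the fibers. At $\sigma=0$ the new form is $\omega+u\,d\sigma$. So for
each $z\in Z$, the point $(z,0)$ lies in at least one of these two open sets.
Thus we may assume that the fibers are surfaces.

Let $\Sigma$ be a fiber, oriented by $\omega$. At a zero of $F$ we have
$dF=\omega$, so each zero is isolated in $\Sigma$ and has index $+1$. Fix a
definable $C^2$ function $\varphi$ on $S$ with compact sublevel sets. (Take
$|x|^2+\vartheta(x)^{-2}$, where $\vartheta$ is a definable $C^2$ function whose
zero set is the frontier of $S$.) Given finitely many zeros in $\Sigma$, Sard's
theorem yields a regular value $\delta$ of $\varphi|_\Sigma$ that exceeds the
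values of $\varphi$ at these zeros and is not the value of $\varphi$ at any
zero. Then $\Sigma\cap\{\varphi\le\delta\}$ is a compact surface, and its
boundary $K$ is a fiber of $(p,\varphi)$. The number of zeros in this surface is
$1/2\pi$ times the total change of $\arg F$ along $K$.

Independently of $\Sigma$ and $\delta$, partition $Z$ into charts on which
$(p,\varphi)$ and $(t,p,\varphi)$ have constant rank. Arrange that each chart on
which the fibers of $(p,\varphi)$ are curves is of one of two kinds:
\begin{enumerate}
\item[(a)] $dt\ne0$ on these curves, and the chart gives a family of arcs;
\item[(b)] $dt=0$ on these curves, and $dy$ maps their tangent lines into
$Q\cup(-Q)$ for a fixed narrow cone $Q$.
\end{enumerate}
By (T$_m$), this splits $K$ into boundedly many points and connected curves. On
a curve of kind (a), $\wind F$ is bounded by Proposition~\ref{prop:wind}. On a
curve of kind (b) we have $dF=dy=\omega\ne0$, so the derivative of $F$ stays in
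$Q$ or stays in $-Q$, and Lemma~\ref{lem:sector} applies. Hence the change of
$\arg F$ along $K$ is bounded.
\end{proof}

\begin{theorem}\label{thm:finite}
Statement \textup{(T$_m$)} holds for all $m$.
\end{theorem}
\begin{proof}
Assume (T$_m$), and let $Z$ be basic of level $m+1$ with a definable map $p$.
Apply Lemma~\ref{lem:descent} at level $m+1$, with $\beta=0$. Given finitely
many components of a fiber of $p$, there is a $\delta$ such that each of them
contains a point $z^*$ with $(z^*,\delta)\in Z^*$. So it is enough to bound the
cardinality of the fibers of $(p,\delta)$ on $Z^*$. In other words, we may
assume that $p$ has countable fibers on $Z$.

Write $(t,y):=(t_{m+1},y_{m+1})$ and $\omega:=dy-v(t,y)\,dt$. Let $L$ and $\cD$
refer to level $m$, with $t$ and $y$ among the free coordinates. By partitioning
we arrange that
$$Z\ =\ \big\{z\in S\cap L:\ y(z)=\gamma(t(z))\big\},$$
where $S$ gives a chart at both levels, $p$ is $C^2$ on $S$, and both
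$\cD_S\cap\ker dp$ and $\cD_S\cap\ker\omega\cap\ker dp$ have constant rank. If
$Z\ne\emptyset$, then the latter rank is the dimension of the fibers of $p$ on
$Z$, which is $0$. Now apply Lemma~\ref{lem:zeros} to $S\cap L$.
\end{proof}

\noindent
This proves Theorem~B.

\section{O-minimality}\label{sec:omin}

\noindent
A \emph{weak structure} is a sequence $\cS=(\cS_n)$, with $\cS_n$ a collection
of subsets of $\R^n$, that contains the semialgebraic sets and is closed under
intersections, cartesian products, and linear bijections. The following is the
main theorem of~\cite{KM}; the $C^\infty$ case is in~\cite{Wi}.

\begin{theorem}[Karpinski--Macintyre]\label{thm:KM}
Let $\cS$ be a weak structure such that each $A\in\cS_n$ satisfies:
\begin{enumerate}
\item[\textup{(i)}] there is a bound on the number of components of $A\cap V$,
for affine subspaces $V$ of $\R^n$;
\item[\textup{(ii)}] $A$ is the projection of a closed set in $\cS$;
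\item[\textup{(iii)}] there is $n'\ge n$ such that for every $k$, the set $A$ is
the projection of the zero set of a $C^k$ function $\R^{n'}\to\R$ whose graph is
in $\cS$.
\end{enumerate}
Then all sets in $\cS$ are definable in one o-minimal expansion of the real
field.
\end{theorem}

\begin{proof}[Proof of Theorem A]
Let $\cS_n$ consist of the sets
$$A\ =\ \big\{x\in\R^n:\ (z,x)\in X\text{ for some }z\in\Gamma^m\big\},
\qquad m\in\N,\quad X\subseteq\R^{3m+n}\text{ definable.}$$
Then $\cS$ is a weak structure. It is closed under projections and contains
$\Gamma$ and all definable sets. Condition (i) follows from
Theorem~\ref{thm:finite}. Condition (ii) follows from~(iii), which we now check.

Let $k\ge2$. Partition $\Gamma$ into charts of class $k$ and level $1$. By
(T$_1$), this splits $\Gamma$ into finitely many points and graphs of $\gamma$
over open intervals, and by Lemma~\ref{lem:chart} the function $\gamma$ is $C^k$
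on these intervals. To each of these points $(t_0,y_0)$, and to each of these
intervals $J$, we associate a function of $(t,y,s)\in\R\times\C\times\R$:
$$(t-t_0)^2+|y-y_0|^2,\qquad\text{respectively}\qquad
\big(t-\rho(s)\big)^2+\big|y-\gamma(\rho(s))\big|^2,$$
where $\rho\colon\R\to J$ is a semialgebraic $C^\infty$ diffeomorphism. Their
product $g_k\ge0$ is a $C^k$ function on $\R^4$. Its graph is in $\cS$, and its
zero set projects onto $\Gamma$.

Now let $A$ and $X$ be as above. Write $X$ as the projection of a closed
definable set $X'\subseteq\R^{3m+n+e}$, and take a definable $C^k$ function
$h_k$ with zero set $X'$. Then $A$ is a projection of the zero set of
$$h_k(z_1,\dots,z_m,x,u)^2+g_k(z_1,s_1)+\cdots+g_k(z_m,s_m).$$
This is a $C^k$ function on $\R^{4m+n+e}$ with graph in $\cS$, and $4m+n+e$ does
not depend on $k$. So (iii) holds, and Theorem~\ref{thm:KM} applies.
\end{proof}

\section{Applications}

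\noindent
We now derive the corollaries stated in the introduction. By~\cite{Sp} we may
replace $\cR$ by its Pfaffian closure. \emph{So in this section $\cR$ defines
$\exp$, $\arctan$, and the antiderivatives of all continuous definable functions
on intervals.} All statements are about large values of the variable. We fix a
semialgebraic $C^1$ function $\chi\colon\R\to[0,1]$ that equals $1$ on
$(-\infty,4]$ and $0$ on $[9,+\infty)$.

\subsection*{Repelling foci}

\begin{proof}[Proof of Corollary~\ref{cor:focus}]
After a linear change of variables, $A$ is multiplication by some
$\lambda\in\C\setminus\R$ with $\alpha:=\Re\lambda>0$. Let $\gamma\to0$ be a
solution, and put $f(t):=v(t,0)$. Then $\gamma'-f\to0$. The components of $f$
have limits in $[-\infty,+\infty]$, so $f\to0$, and $|f|$ is eventually
non-increasing.

Where $\gamma\ne0$ we have $|\gamma|'\ge\frac\alpha2|\gamma|-|f|$. So if
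$|\gamma|>2|f|/\alpha$ at some large time, then $|\gamma|$ increases from then
on, which is impossible. Thus $|\gamma|\le\rho:=2|f|/\alpha+1/t$, and
$\rho\to0$. Now $\gamma$ also solves the equation with right-hand side
$$f(t)+\lambda y+\chi\big(|y|^2/\rho(t)^2\big)\big(v(t,y)-f(t)-\lambda y\big),$$
which satisfies (V1) and (V2) for large $t$. Apply Theorem~A.
\end{proof}

\subsection*{Oscillatory integrals}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
Absorbing $e^{-\Re\Phi}$ into $f$, we arrange $\Phi=-i\theta$ with $\theta$
real. If $\theta$ is bounded, then $e^{i\theta}$ is definable, and so is the
function $w$ in question. Otherwise, conjugating if necessary, we have
$\theta\to+\infty$. As a function of $t=\theta(x)$, the function $w$ tends to
$0$ and satisfies
$$w'\ =\ -iw-(f/\theta')\circ\theta^{-1}.$$
Apply Theorem~A with $\lambda=-i$ and $\eta=0$.
\end{proof}

\subsection*{Amplitude and phase}
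Let $u>0$ be definable, and suppose $t(x):=\int u^{-2}\,dx\to+\infty$. The
substitution $y=u\cdot z(t)$ turns $y''+fy=0$ into $z''+f_1z=0$, where
\begin{equation}\label{eq:liouville}
f_1\big(t(x)\big)\ =\ u^4f+u^3u''.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
First take $u=(h^\dagger)^{-1/2}$, so that $t=\log h$. Then
$$4u''/u\ =\ -2(h^{\dagger\dagger})'+(h^{\dagger\dagger})^2,$$
and \eqref{eq:osc} and \eqref{eq:liouville} give $f_1\ge1/4$. So we may assume
$f\ge1/4$.

Next take $u=f^{-1/4}$. This gives $f_1=1+q$, where $q(t(x))=u^3u''$. As $u$ is
bounded and definable, $u''$ is integrable, so $\int|q|\,dt=\int|uu''|\,dx$ is
finite. Hence $q$ tends to $0$ monotonically. If $q=0$, then the amplitude and
phase for $z$ are $1$ and $t$. Suppose $q\ne0$.

Integration by parts gives $\big|\int_t^\infty e^{-2is}q(s)\,ds\big|\le|q(t)|$.
Also $\int_t^\infty q^2\le|q(t)|\int_t^\infty|q|$. So for large $b$ the operator
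$$\gamma\ \mapsto\ \Big(t\mapsto\int_t^\infty e^{2i(t-s)}
\big(\gamma(s)^2+q(s)\big)\,ds\Big)$$
is a contraction, for the norm $\sup|\gamma/q|$, of the set of continuous
$\gamma\colon[b,+\infty)\to\C$ with $|\gamma|\le2|q|$. Its fixed point $\gamma$
tends to $0$ and satisfies $\gamma'=2i\gamma-\gamma^2-q$. So it also solves the
equation with right-hand side
$$v(t,y)\ :=\ 2iy-\chi\big(|y|^2/q(t)^2\big)\,y^2-q(t).$$
Here $\|v_y-2i\|\le C|q|$ for some constant $C$, so (V1) and (V2) hold. By
Theorem~A we may expand $\cR$ so that $\gamma$ is definable, and then take the
Pfaffian closure again.

Now $z:=\exp\int(\gamma-i)$ solves $z''+(1+q)z=0$. It equals $ge^{-i\phi}$,
where
$$g\ :=\ \exp\int\Re\gamma,\qquad \phi\ :=\ \int(1-\Im\gamma)$$
are definable and $\phi\to+\infty$. So $g\cos\phi$ and $g\sin\phi$ are linearly
independent solutions. Undoing the two substitutions gives the first claim.

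For the second claim we may assume $y=g\cos(\phi+d)$. The zeros of $y$ are given
by $\phi+d\in\frac\pi2+\pi\Z$. Put $\alpha:=\arctan\big(g'/(g\phi')\big)$. The
critical points of $y$ are given by $\phi-\alpha+d\in\pi\Z$, and $|y|=g\cos\alpha$
at these points. The functions $\phi$ and $\phi-\alpha$ are definable and tend
to $+\infty$, so they have definable inverses near $+\infty$. This yields the
three interpolating functions.
\end{proof}

\subsection*{Maximal o-minimal structures}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
The union of a chain of o-minimal structures is o-minimal. So by Zorn's lemma,
$\cR$ has an o-minimal expansion $\cR^*$ all of whose o-minimal expansions have
the same definable sets. Apply the results above to $\cR^*$.
\end{proof}

\noindent
For a Hardy field $H$, let $\operatorname{D}(H)$ be its $\operatorname{d}$-perfect
hull as in~\cite[Section~2]{ADH1}. It is the intersection of all Hardy field
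extensions of $H$ that have no proper differentially algebraic Hardy field
extension. The Pfaffian closure accounts for the part of $\operatorname{D}(H)$
obtained by real integration and exponentiation. Theorem~A reaches solutions
surrounded by oscillating ones, in two real unknowns. This suggests:

\begin{question}
Let $H$ be the Hardy field of $\cR$. Is every element of $\operatorname{D}(H)$
o-minimal over~$\cR$?
\end{question}

\noindent
A first step would be to prove Theorem~A in $\R^n$. Lemma~\ref{lem:zeros} uses
the dimension in an essential way: in the plane, the degree of $F$ is determined
by its behavior along curves.

\begin{thebibliography}{99}

\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven,
\emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Annals
of Mathematics Studies, vol.~195, Princeton University Press, 2017.

\bibitem{ADH1} \bysame, \emph{The theory of maximal Hardy fields}, arXiv
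preprint (2024).

\bibitem{ADH2} \bysame, \emph{Revisiting second-order linear differential
equations over Hardy fields}, arXiv:2603.02013 (2026).

\bibitem{Bo} M. Boshernitzan, \emph{New ``orders of infinity''}, J. Analyse
Math. \textbf{41} (1982), 130--167.

\bibitem{Ca} J. Canny, \emph{The Complexity of Robot Motion Planning}, MIT
Press, 1988.

\bibitem{CMS} F. Cano, R. Moussu, F. Sanz, \emph{Pinceaux de courbes
int\'egrales d'un champ de vecteurs analytique}, Ast\'erisque \textbf{297}
(2004), 1--34.

\bibitem{CY} G. Comte, Y. Yomdin, \emph{Rotation of trajectories of Lipschitz
vector fields}, J. Differential Geom. \textbf{81} (2009), 601--630.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures},
Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries, C. Miller, \emph{Geometric categories and
o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

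\bibitem{DS} L. van den Dries, P. Speissegger, \emph{The field of reals with
multisummable series and the exponential function}, Proc. London Math. Soc.
\textbf{81} (2000), 513--565.

\bibitem{KM} M. Karpinski, A. Macintyre, \emph{A generalization of Wilkie's
theorem of the complement, and an application to Pfaffian closure}, Selecta
Math. (N.S.) \textbf{5} (1999), 507--516.

\bibitem{Kh} A. Khovanskii, \emph{Fewnomials}, Translations of Mathematical
Monographs, vol.~88, American Mathematical Society, 1991.

\bibitem{LMS} O. Le Gal, M. Matusinski, F. Sanz S\'anchez, \emph{Solutions of
definable ODEs with regular separation and dichotomy interlacement versus
Hardy}, arXiv:2012.06998 (2020).

\bibitem{LSS} O. Le Gal, F. Sanz, P. Speissegger, \emph{Trajectories in
interlaced integral pencils of $3$-dimensional analytic vector fields are
o-minimal}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2211--2229.

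\bibitem{Po} G. P\'olya, \emph{On the mean-value theorem corresponding to a
given linear homogeneous differential equation}, Trans. Amer. Math. Soc.
\textbf{24} (1922), 312--324.

\bibitem{RSS} J.-P. Rolin, F. Sanz, R. Sch\"afke, \emph{Quasi-analytic solutions
of analytic ordinary differential equations and o-minimal structures}, Proc.
London Math. Soc. \textbf{95} (2007), 413--442.

\bibitem{Sp} P. Speissegger, \emph{The Pfaffian closure of an o-minimal
structure}, J. Reine Angew. Math. \textbf{508} (1999), 189--211.

\bibitem{Wi} A. J. Wilkie, \emph{A theorem of the complement and some new
o-minimal structures}, Selecta Math. (N.S.) \textbf{5} (1999), 397--421.

\end{thebibliography}

\end{document}
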